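\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BX{\mathbb{X}}
\newcommand\cL{\mathcal{L}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\frp{\mathfrak{p}}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\vep{\varepsilon}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\norm[2]{\Vert{#1}\Vert_{#2}}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\HG{\widetilde H^1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Higher order Riesz transforms via reflection]
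{Higher order Riesz transforms\\ on noncompact symmetric spaces:\\ a proof by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hardy space estimates of Mauceri, Meda and Vallarino for
Riesz transforms of any order on noncompact symmetric spaces, and of their sharpness.
The proof rests on the odd reflection of the Poisson semigroup and on interior elliptic
regularity. It uses neither kernel estimates nor spherical analysis.
\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

Let $\BX$ be a Riemannian symmetric space of the noncompact type, with covariant derivative
$\nabla$ and positive Laplace--Beltrami operator $\cL$. This note concerns the behaviour at
$p=1$ of the \emph{Riesz transform} and the \emph{shifted Riesz transform} of order $d\geq1$,
$$
\cR^d=\nabla^d\cL^{-d/2}
\qquad\text{and}\qquad
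\cR^d_c=\nabla^d(\cL+c)^{-d/2},\quad c>0,
$$
which take functions to sections of the bundle $T^d$ of covariant $d$-tensors. The relevant
spaces are the atomic Hardy space $H^1(\BX)$ of \cite{Ru,CMM} and its subspaces $X^k(\BX)$ of
\cite{MMV1,MMV2}.

G.~Mauceri, S.~Meda and M.~Vallarino obtained endpoint estimates on manifolds with bounded
geometry and spectral gap for even $d$ in \cite{MMV2}, and for $d=1$ in \cite{MMV3}. In
\cite{MMV4} they treated all orders on symmetric spaces. Their proof depends on the sharp
pointwise bounds for Bessel--Riesz kernels and their derivatives due to J.-Ph.~Anker and L.~Ji
\cite{AJ}; see also \cite{A}. The first order theory was later developed much further in
\cite{MaMV,MVe,MMVV}, but we know of no other proof for general $d$. We shall give one. The
statements are as follows:
\begin{enumerate}
\item[(i)] $\cR_c^d$ is bounded from $H^1(\BX)$ to $L^1(\BX;T^d)$, and its scalar components are
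bounded in the $H^1$ norm;
\item[(ii)] $\cR^d$ is bounded from $X^k(\BX)$ to $L^1(\BX;T^d)$ if $k\geq\floor{(d+1)/2}$;
\item[(iii)] $\cR^d$ maps neither $H^1(\BX)$ nor $X^k(\BX)$, $k<\floor{(d+1)/2}$, to
$L^1(\BX;T^d)$, and no Riesz potential $\cL^{-\sigma/2}$, $\sigma>0$, maps $H^1(\BX)$ to
$L^1(\BX)$.
\end{enumerate}
Parts (i) and (ii) form the main theorem of \cite{MMV4}. Part (iii) is proved there for $\cR^1$
and for the potentials.

Here is the idea. Put $\La=(\cL+c)^{1/2}$, where now $c\geq0$. The odd extension in $t$ of
$\e^{-t\La}f$ solves an elliptic equation on $\BX\times\BR$, except at the points $(p,0)$ with
$p$ in the support of $f$. Elsewhere, its derivatives are therefore controlled by its $L^1$ norms
on small cylinders. These norms can simply be added up, since $\e^{-t\La}$ is a contraction on
$L^1(\BX)$, so no rate of decay at infinity is needed. This leads to
\begin{equation}\label{f: intro}
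\norm{\nabla^d\La^{-d}a}{1}\leq C\,\Big(1+\sum_{j=1}^d\norm{\La^{-j}a}{1}\Big)
\end{equation}
for every $H^1$-atom $a$. The right hand side is trivially bounded if $c>0$, and it is easily
bounded if $c=0$ and $a$ is an $X^k$-atom with $2k\geq d$. Thus one inequality covers the shifted
and the nonshifted transforms, of even and odd order. Besides \cite{AJ}, we dispense with several
other tools of \cite{MMV4}: the even order theorem, the localisation of $L^2$ convolutors, the
atomic decomposition of functions supported in large balls, the Faber--Krahn inequality, and the
extension theorems for operators that are uniformly bounded on atoms. For (iii), a pairing with a
bounded harmonic function replaces the two-sided kernel estimates.

Some of the ideas have antecedents. The closest is in \cite[Section~5]{MMV3}, where Caccioppoli
and Harnack inequalities for the heat kernel are summed over small cylinders by means of $L^1$
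contractivity. Small times are handled there by Gaussian estimates, and it is these that the
classical Schwarz reflection allows us to avoid. Harmonic functions on the product of a manifold
and an interval are used to study local Hardy spaces in \cite{MVe}. The link between the
integrability of $\cR^1f$ and that of $\cL^{-1/2}f$ is central to \cite{MaMV,MMVV}. Other debts
are recorded where they occur.

Section~\ref{s: prelim} fixes the notation and proves the reflection estimate. Parts (i) and (ii)
are proved in Section~\ref{s: Riesz}, and part (iii) in Section~\ref{s: negative}. The letter $C$
stands for constants that may change from line to line. They may depend on $\BX$, on $c$, and on
the differential operators and integer orders involved, but never on functions, balls, scales or
times.

\section{Preliminaries}\label{s: prelim}

\subsection{Symmetric spaces}

Write $\BX=G/K$, with $G$ a connected semisimple Lie group with finite centre and $K$ a maximal
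compact subgroup; see \cite{H} for background. Let $n=\dim\BX$ and $o=eK$, and let
$\mathfrak g=\mathfrak k\oplus\frp$ be the Cartan decomposition. The map $Y\mapsto\exp Y\cdot o$
is a real analytic diffeomorphism from $\frp$ onto $\BX$, and provides normal coordinates at $o$.
The Iwasawa subgroup $S=NA$ is not unimodular, and acts simply transitively on $\BX$.

We regard functions on $\BX$ as right $K$-invariant functions on $G$, and normalise the Haar
measure so that it projects to the Riemannian measure $\mu$. Balls are open. If $B$ has radius
$r\leq4$, then its measure $|B|$ is comparable to $r^n$. We view $Z_1,\dots,Z_d\in\frp$ both as
tangent vectors at $o$ and as left invariant vector fields on $G$. Then
(see \cite[p.~264]{A})
\begin{equation}\label{f: covariant}
\nabla^dw(x\cdot o)\,(x_*Z_1,\dots,x_*Z_d)=Z_1\cdots Z_dw(x)\qquad\forall x\in G.
\end{equation}

Fix $c\geq0$, and set
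$$
\La=(\cL+c)^{1/2},\qquad \cP_t=\e^{-t\La}.
$$
The bottom of the $L^2$ spectrum of $\cL$ is positive, so negative powers of $\La$ are bounded on
$L^2(\BX)$. The heat semigroup is contractive on every $L^p(\BX)$, whence, by subordination,
\begin{equation}\label{f: contraction}
\norm{\cP_tf}{p}\leq\e^{-t\sqrt c}\,\norm fp,\qquad 1\leq p\leq\infty .
\end{equation}
As in \cite{MMV4}, we start from the classical $L^2$ inequality (cf.\ \cite{Str})
\begin{equation}\label{f: L2}
\norm{\nabla^jv}{2}\leq C\,\norm{\La^jv}{2}\qquad\forall v\in\mathrm{Dom}(\La^j),\quad j\geq0 .
\end{equation}
To obtain it, sum the local $L^2$ regularity estimates for $\cL^{\floor{j/2}}$ over a cover by
unit balls with bounded overlap, and use the spectral gap and the identity
$\norm{\nabla w}2=\norm{\cL^{1/2}w}2$.

If $\sigma>0$ and $\phi\in C_c^\infty(\BX)$, then \eqref{f: L2} and Sobolev's embedding on unit
balls give $\norm{\La^{-\sigma}\phi}{\infty}\leq C\norm{\La^{2n}\phi}{2}$. By transposition,
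\begin{equation}\label{f: distributions}
\La^{-\sigma}\colon L^1(\BX)\to\mathcal D'(\BX)\quad\text{is continuous.}
\end{equation}
This defines all our operators on $L^1(\BX)$, consistently with their definition on $L^2(\BX)$.

For $0<s\leq1$, take a maximal $s/2$-separated set $\{p_i\}$ in $\BX$, and let $B_i$ be the ball
with centre $p_i$ and radius $s$. By comparing volumes, we see that any ball of radius $s$ meets
at most $C$ of the doubled balls $2B_i$. Fix a smooth $\eta\geq0$, equal to $1$ on $[0,1/2]$ and
to $0$ on $[3/4,\infty)$, and divide each of the functions $\eta(\dist(\cdot,p_i)/s)$ by their
sum. We obtain the \emph{partition of unity at scale $s$}:
$$
\sum_i\chi_i=1,\qquad \chi_i\in C_c^\infty(B_i),\qquad |\nabla^j\chi_i|\leq C\,s^{-j}.
$$

\subsection{Hardy spaces}

We use the definitions of \cite{MMV4}.

\begin{definition}
An \emph{$H^1$-atom} is a function $a$, supported in a ball $B$ of radius at most $1$, with
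$\norm a2\leq|B|^{-1/2}$ and $\int a\wrt\mu=0$. It is an \emph{$X^k$-atom}, for an integer
$k\geq1$, if moreover $\int a\,Q\wrt\mu=0$ for all smooth $Q$ on $\BX$ such that $\cL^kQ$ is
constant. The spaces $H^1(\BX)$ and $X^k(\BX)$ consist of the sums $\sum_jc_ja_j$, where the $a_j$
are atoms of the respective kind and $\sum_j|c_j|<\infty$. The norm is the infimum of
$\sum_j|c_j|$ over all such representations.
\end{definition}

The functions in \eqref{f: covariant} are in general not right $K$-invariant, so we must say what
their $H^1$ norm is. Call $a\in L^2(G)$ an atom if it is supported in $\{x:x\cdot o\in B\}$ for a
ball $B$ of radius at most $1$, $\norm a2\leq|B|^{-1/2}$ and $\int_Ga=0$. Let $\HG$ be the
resulting atomic space. It is a Banach space, continuously contained in $L^1(G)$. Averaging on
the right over $K$ takes these atoms to $H^1$-atoms. Hence $H^1(\BX)$ is isometrically the
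subspace of right $K$-invariant functions in $\HG$, and we write $\norm{\cdot}{H^1}$ for both
norms.

\subsection{The reflection estimate}

The next lemma takes the place of all kernel estimates.

\begin{lemma}\label{l: reflection}
Let $f\in L^2(\BX)$ and $t>0$, and let $B$ be a ball of radius $s\leq1$. Assume that $t\geq s$,
or that $f$ vanishes on $2B$. Then, for every $j\geq0$,
$$
\sup_B\,|\nabla^j\cP_tf|
\leq C\,s^{-j-n-1}\int_{t-s}^{t+s}\norm{\cP_{|\tau|}f}{L^1(2B)}\wrt\tau .
$$
\end{lemma}

\begin{proof}
Set $U(\cdot,\tau)=\sgn(\tau)\,\cP_{|\tau|}f$. For $\la>0$ we have
$(\partial_\tau^2-\la^2)\big[\sgn(\tau)\,\e^{-|\tau|\la}\big]=2\delta_0'$. Thus, by the spectral
theorem,
$$
(\partial_\tau^2-\cL-c)\,U=2f\otimes\delta_0'
$$
in the sense of distributions on $\BX\times\BR$. Under either assumption the right hand side
vanishes on the cylinder $2B\times(t-s,t+s)$, where $U$ is therefore smooth.

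It remains to rescale. We may assume that $B$ is centred at $o$. Let $g_{ab}(Y)$ be the metric in
normal coordinates, and $\Delta_s$ the Laplacian of the metric $g_{ab}(sY)$. The function
$V(Y,\theta)=U(\exp(sY)\cdot o,\,t+s\theta)$ satisfies
$$
(\partial_\theta^2+\Delta_s-cs^2)\,V=0\qquad\text{in }\ \Omega=\{|Y|<2,\ |\theta|<1\}.
$$
The ellipticity constant of this equation, and each derivative of its coefficients, are bounded
uniformly for $s\in(0,1]$. By the standard interior estimates (\cite[Theorem~9.20]{GT} with
$p=1$, followed by the Schauder estimates of \cite[Chapter~6]{GT}), each derivative of $V$ is
bounded on $\{|Y|\leq1,\ \theta=0\}$ by $C\norm V{L^1(\Omega)}$. In the original variables this
is the asserted inequality.
\end{proof}

\section{Boundedness of the Riesz transforms}\label{s: Riesz}

For $\cZ=(Z_1,\dots,Z_d)\in\frp^d$, the \emph{scalar shifted Riesz transform} of \cite{MMV4} is,
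in view of \eqref{f: covariant},
$$
\cR^d_{c,\cZ}f=Z_1\cdots Z_d\,(\cL+c)^{-d/2}f .
$$
This formula defines a function on $G$, and so its boundedness ``on $H^1$'' is understood in the
norm of $\HG$. One may instead turn it into a function on $\BX$ by restricting it to $S$. We
prove that version too, in Remark~\ref{r: Iwasawa}.

\begin{theorem}[{\cite[Theorem~3.1]{MMV4}}]\label{t: main}
Let $d$ be a positive integer, and let $c>0$. Then:
\begin{enumerate}
\item[(i)] for each $\cZ\in\frp^d$ we have $\norm{\cR^d_{c,\cZ}f}{H^1}\leq C\,\norm f{H^1}$ for
all $f\in H^1(\BX)$;
\item[(ii)] $\cR^d_c$ is bounded from $H^1(\BX)$ to $L^1(\BX;T^d)$;
\item[(iii)] $\cR^d$ is bounded from $X^k(\BX)$ to $L^1(\BX;T^d)$ whenever
$k\geq\floor{(d+1)/2}$.
\end{enumerate}
\end{theorem}

Only two properties of the differential operator $D=Z_1\cdots Z_d$ will be used: for all
$w\in C_c^\infty(\BX)$,
\begin{equation}\label{f: D}
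|Dw(x)|\leq C\sum_{j=0}^d|\nabla^jw(x\cdot o)|\quad\forall x\in G,
\qquad\text{and}\qquad \int_GDw=0 .
\end{equation}
They hold by \eqref{f: covariant} and the unimodularity of $G$, and extend by density to
compactly supported $w$ with $d$ derivatives in $L^2$. Consequently, if $\{\chi_i\}$ is the
partition of unity at scale $s$, then \emph{each $D(\chi_iv)$ is a multiple of an atom}. By
Leibniz's rule,
\begin{equation}\label{f: atom}
\norm{D(\chi_iv)}{H^1}\leq C\,s^{n/2}\sum_{j=0}^ds^{j-d}\,\norm{\nabla^jv}{L^2(B_i)} .
\end{equation}
In the next two lemmas $c\geq0$ is arbitrary.

\begin{lemma}\label{l: Poisson}
Let $f\in L^1(\BX)\cap L^2(\BX)$ and $s,t\in(0,1]$, and let $\{\chi_i\}$ be the partition of unity
at scale $s$. Then:
\begin{enumerate}
\item[(i)] $\sum_{i\in I}\norm{D(\chi_i\cP_tf)}{H^1}\leq C\,s^{-d}\,\norm f1$, where $I$ is the
set of all indices if $t\geq s$, and $I=\{i: f=0\text{ on }2B_i\}$ if $t<s$;
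\item[(ii)] $\norm{D\cP_tf}{H^1}\leq C\,t^{-d}\,\norm f1$;
\item[(iii)] $\norm{\cP_ta}{1}\leq C\,r/t$ for every $H^1$-atom $a$ associated to a ball of
radius $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in I$, \eqref{f: atom} and Lemma~\ref{l: reflection} give
$$
\norm{D(\chi_i\cP_tf)}{H^1}
\leq C\,s^{-d-1}\int_{t-s}^{t+s}\norm{\cP_{|\tau|}f}{L^1(2B_i)}\wrt\tau .
$$
Sum over $i$. Since the balls $2B_i$ have bounded overlap, (i) follows from
\eqref{f: contraction}. The choice $s=t$ gives (ii).

For (iii), take $g\in L^2(\BX)$ with $\norm g\infty\leq1$. Lemma~\ref{l: reflection} with $s=t$
and \eqref{f: contraction} show that $\norm{\nabla\cP_tg}\infty\leq C/t$. If $p$ is the centre of
the ball associated to $a$, then
$$
\Big|\int g\,\cP_ta\wrt\mu\Big|=\Big|\int a\,\big(\cP_tg-\cP_tg(p)\big)\wrt\mu\Big|\leq C\,r/t .
$$
Now take the supremum over $g$.
\end{proof}

We come to the main estimate, which contains \eqref{f: intro}.

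\begin{lemma}\label{l: main}
For every $H^1$-atom $a$,
$$
\norm{D\La^{-d}a}{H^1}\leq C\,\Big(1+\sum_{j=1}^d\norm{\La^{-j}a}{1}\Big).
$$
\end{lemma}

\begin{proof}
Assume that the right hand side is finite. Let $B$ be the ball associated to $a$, and $r$ its
radius. By the spectral theorem,
$$
(d-1)!\,\La^{-d}a=\Big(\int_0^r+\int_r^1+\int_1^\infty\Big)\,t^{d-1}\,\cP_ta\wrt t
=:v_0+v_1+v_2 .
$$
Let $\{\chi_i\}$ be the partition of unity at scale $r$. By \eqref{f: atom} and \eqref{f: L2},
each map $t\mapsto D(\chi_i\cP_ta)$ is continuous from $(0,\infty)$ to $\HG$. For $t\in[r,1]$
their sum converges to $D\cP_ta$, by Lemma~\ref{l: Poisson}~(i). So these maps are measurable,
and we may take $H^1$ norms under the integral sign.

\emph{Estimate of $v_0$.} For $0\leq j\leq d$ and $\la>0$ we have
$\la^j\int_0^rt^{d-1}\e^{-t\la}\wrt t\leq C\,r^{d-j}$; if $j\geq1$, use
$t^{d-1}\leq r^{d-j}t^{j-1}$. Hence, by \eqref{f: L2},
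$$
\norm{\nabla^jv_0}{2}\leq C\,r^{d-j}\,\norm a2\leq C\,r^{d-j-n/2},
$$
and \eqref{f: atom} gives $\norm{D(\chi_iv_0)}{H^1}\leq C$ for every $i$. We use this for the
boundedly many $i$ such that $2B_i$ meets $B$. For the others, Lemma~\ref{l: Poisson}~(i) yields
$$
\sum_{i:\,2B_i\cap B=\emptyset}\norm{D(\chi_iv_0)}{H^1}\leq C\int_0^rt^{d-1}\,r^{-d}\wrt t\leq C .
$$
Thus $\norm{Dv_0}{H^1}\leq C$.

\emph{Estimate of $v_1$.} Write $\cP_t=\cP_{t/2}\cP_{t/2}$. By Lemma~\ref{l: Poisson}~(ii)
and~(iii),
$$
\norm{Dv_1}{H^1}\leq C\int_r^1t^{d-1}\,t^{-d}\,\frac rt\wrt t\leq C .
$$

\emph{Estimate of $v_2$.} We have
$$
v_2=\cP_1\int_0^\infty(1+t)^{d-1}\,\cP_ta\wrt t
=\cP_1\sum_{j=1}^d\frac{(d-1)!}{(d-j)!}\,\La^{-j}a .
$$
Hence $\norm{Dv_2}{H^1}\leq C\sum_{j=1}^d\norm{\La^{-j}a}1$, by Lemma~\ref{l: Poisson}~(ii) with
$t=1$.
\end{proof}

The additional cancellation of $X^k$-atoms enters only through the next lemma. The support
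property in its proof was observed in \cite[Remark~3.5]{MMV2}. We derive it from the classical
Runge theorem of Lax and Malgrange (\cite{Mal}; see also \cite[Section~3.10]{N}), in the following
form. \emph{If $E$ is an elliptic operator with real analytic coefficients on $\BR^n$, then every
solution of $Eu=0$ in an open ball is a locally uniform limit there of solutions on all of
$\BR^n$.}

\begin{lemma}\label{l: Xk}
If $a$ is an $X^k$-atom, then $\norm{\cL^{-j/2}a}{1}\leq C$ for $j=0,1,\dots,2k$.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Let $B$ be the ball associated to $a$, let $1\leq m\leq k$, and let
$\phi\in C_c^\infty(\BX\setminus\overline B)$. The function $u=\cL^{-m}\phi$ solves $\cL^mu=0$ in
a concentric ball larger than $B$. By the Runge theorem, applied in normal coordinates, $u$ is the
uniform limit on $B$ of functions $Q$ with $\cL^mQ=0$ on $\BX$. Hence
$\int\phi\,\cL^{-m}a\wrt\mu=\int a\,u\wrt\mu=0$. Thus $w=\cL^{-m}a$ is supported in
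$\overline B$, and
$$
\norm w1\leq|B|^{1/2}\,\norm w2\leq C\,|B|^{1/2}\,\norm a2\leq C .
$$
This settles the case $j=2m$. For $j=2m-1$ we use Landau's argument. Taylor's formula for
$t\mapsto\cP_tw$, with $c=0$, reads
$$
\cL^{1/2}w=w-\cP_1w+\int_0^1(1-t)\,\cP_t\cL w\wrt t .
$$
Therefore $\norm{\cL^{1/2}w}1\leq2\norm w1+\norm{\cL w}1\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: main}]
The right hand side in Lemma~\ref{l: main} is bounded uniformly in $a$ in two cases. The first is
that $c>0$ and $a$ is any $H^1$-atom: indeed $\La^{-1}=\int_0^\infty\cP_t\wrt t$ is then bounded
on $L^1(\BX)$, by \eqref{f: contraction}. The second is that $c=0$ and $a$ is an $X^k$-atom with
$k\geq\floor{(d+1)/2}$: then $2k\geq d$, and Lemma~\ref{l: Xk} applies.

In either case, let $f=\sum_jc_ja_j$ be an atomic decomposition. It converges in $L^1(\BX)$, so
$D\La^{-d}f=\sum_jc_j\,D\La^{-d}a_j$ as distributions, by \eqref{f: distributions}. The last
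series converges absolutely in $\HG$, whence
$$
\norm{D\La^{-d}f}{L^1(G)}\leq\norm{D\La^{-d}f}{H^1}\leq C\sum_j|c_j| .
$$
In the first case this proves (i). Now let $Z_1,\dots,Z_d$ run over an orthonormal basis of
$\frp$. By \eqref{f: covariant}, the $n^d$ numbers $Z_1\cdots Z_d\La^{-d}f(x)$ are the components
of $\nabla^d\La^{-d}f(x\cdot o)$ in an orthonormal frame. Adding their $L^1$ bounds gives (ii) in
the first case and (iii) in the second.
\end{proof}

\begin{remark}\label{r: Iwasawa}
Let $c>0$, and define a differential operator on $\BX$ by $D_Sw(x\cdot o)=Z_1\cdots Z_dw(x)$,
$x\in S$. We show that $D_S\La^{-d}$ is bounded from $H^1(\BX)$ to itself.

The operator $D_S$ commutes with the action of $S$, so its formal transpose takes the function
$1$ to a constant $\gamma$. Then $D_S-\gamma$ satisfies \eqref{f: D}, and the proof above shows
that $(D_S-\gamma)\La^{-d}$ is bounded on $H^1(\BX)$. It remains to see that $\La^{-1}$ is bounded
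on $H^1(\BX)$. Since $\cL$ satisfies \eqref{f: D} with $d=2$, the operator
$c\La^{-2}=\mathrm{Id}-\cL\La^{-2}$ is bounded on $H^1(\BX)$. Moreover, for every atom $a$,
$$
(\La^{-1}-\sqrt c\,\La^{-2})\,a=\cL\La^{-2}(\La+\sqrt c)^{-1}a
=\int_0^\infty m(t)\,\cL\cP_ta\wrt t,
$$
where $m(t)=\int_0^t(t-\tau)\,\e^{-\tau\sqrt c}\wrt\tau\leq t^2$. By Lemma~\ref{l: Poisson}~(ii)
and \eqref{f: contraction}, $\norm{\cL\cP_ta}{H^1}$ is at most $C\,t^{-2}$ for $t\leq1$, and at
most $C\,\e^{-t\sqrt c}$ for $t\geq1$. So the integral has $H^1$ norm at most $C$, and we pass
from atoms to $H^1(\BX)$ by \eqref{f: distributions}, as before.
\end{remark}

\section{Unboundedness of Riesz potentials and Riesz transforms}\label{s: negative}

We finally show that the range of $k$ in Theorem~\ref{t: main}~(iii) cannot be enlarged, for any
$d$. Part (i) below and the case $d=1$ of part (ii) are \cite[Theorem~4.1]{MMV4}. We put
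$X^0(\BX)=H^1(\BX)$.

\begin{theorem}\label{t: negative}
Let $\sigma>0$, and let $d$ and $k$ be integers with $0\leq k<\floor{(d+1)/2}$. Then:
\begin{enumerate}
\item[(i)] $\cL^{-\sigma/2}$ does not map $H^1(\BX)$ to $L^1(\BX)$;
\item[(ii)] $\cR^d$ does not map $X^k(\BX)$ to $L^1(\BX;T^d)$.
\end{enumerate}
\end{theorem}

Following \cite{MMV4}, we pass from potentials to Riesz transforms by Cheeger's inequality. We
need it for tensors that are not known in advance to be integrable.

\begin{lemma}\label{l: Cheeger}
If $T$ is a smooth square integrable tensor field on $\BX$, then
$\norm T1\leq C\,\norm{\nabla T}1$.
\end{lemma}

\begin{proof}
Since $S$ is not unimodular, some $S$-invariant unit vector field on $\BX$ has constant divergence
$\beta>0$. Its flow $\Phi_t$ satisfies
$\int F\circ\Phi_t\wrt\mu=\e^{-\beta t}\int F\wrt\mu$ for $F\geq0$. For every $\tau>0$,
$$
|T|\leq|T|\circ\Phi_\tau+\int_0^\infty|\nabla T|\circ\Phi_t\wrt t .
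$$
As $\tau\to\infty$, the first term on the right tends to $0$ in $L^2(\BX)$, hence almost
everywhere along a sequence. We may therefore drop it, and integration gives
$\norm T1\leq\beta^{-1}\norm{\nabla T}1$.
\end{proof}

The obstruction to integrability comes from bounded harmonic functions, as the definition of
$X^k$-atoms suggests; compare \cite{CM} for graphs. We use two classical facts. First, $\BX$
carries a nonconstant real bounded harmonic function $h$, namely the Poisson integral of any
nonconstant real continuous function on the Furstenberg boundary \cite{F}. Second,
$\e^{-t\cL}h=h$, because on a complete manifold with Ricci curvature bounded below, bounded
solutions of the heat equation are determined by their initial values \cite{Gr}.

\begin{proof}[Proof of Theorem~\ref{t: negative}]
Choose a smooth $\psi\geq0$, compactly supported in a ball of radius $1$, such that $\psi\nabla h$
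is not identically zero. Set $a=-\Div(\psi\nabla h)$. Then $a$ is a smooth multiple of an
$H^1$-atom, and $\int a\,h\wrt\mu=\int\psi\,|\nabla h|^2\wrt\mu>0$.

Put $\alpha=\sigma/2$. For $\vep>0$,
\begin{equation}\label{f: blowup}
\int h\,(\cL+\vep)^{-\alpha}a\wrt\mu
=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\e^{-\vep t}\int a\,\e^{-t\cL}h\wrt\mu\wrt t
=\vep^{-\alpha}\int a\,h\wrt\mu .
\end{equation}
On the other hand, $J_\vep=\vep(\cL+\vep)^{-1}$ is a contraction on $L^1(\BX)$ and on $L^2(\BX)$.
As in Stein's lemma on Riesz and Bessel potentials \cite[Chapter~V, \S3.2]{St}, we write
$$
(\cL+\vep)^{-\alpha}a=(\mathrm{Id}-J_\vep)^\alpha\cL^{-\alpha}a
=\sum_{m=0}^\infty\binom\alpha m(-J_\vep)^m\,\cL^{-\alpha}a ,
$$
where $\sum_m\big|\binom\alpha m\big|<\infty$. If $\cL^{-\alpha}a$ were integrable, the left hand
side of \eqref{f: blowup} would stay bounded as $\vep\to0$, which it does not. Hence
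$\cL^{-\alpha}a\notin L^1(\BX)$ for every $\alpha>0$, and (i) is proved.

For (ii), set $f=\cL^ka$. If $\cL^kQ$ is constant, then
$\int f\,Q\wrt\mu=\int a\,\cL^kQ\wrt\mu=0$, so $f\in X^k(\BX)$. Since $2k<d$, the function
$v=\cL^{-d/2}f=\cL^{k-d/2}a$ is not integrable. By \eqref{f: L2}, $v$ is smooth and all its
covariant derivatives are square integrable. Applying Lemma~\ref{l: Cheeger} to
$v,\nabla v,\dots,\nabla^{d-1}v$ in turn, we conclude that $\cR^df=\nabla^dv$ is not integrable.
\end{proof}

\end{document}
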